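\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bfs}{{\bf s}}
\newcommand{\bfp}{{\bf p}}
\newcommand{\bfq}{{\bf q}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\ol}{\overline}

\begin{document}

\title[The Two-one Formula by a Change of Variables]
{The Two-one Formula for Multiple Zeta Star Values\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small\noindent
\textbf{Abstract.} We give a short proof of the Two-one formula, conjectured by
Ohno and Zudilin and first proved by Zhao. One side is an integral over a cube,
the other is an integral over an ordered region, and a triangular substitution
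turns the first into the second. The proof is self-contained and uses no binomial
identity, limit estimate or differential equation. The same substitution gives
Zhao's formula for an arbitrary multiple zeta star value, and his identities for
multiple harmonic sums.}
\end{quote}

\section{Introduction}

Euler's relation between double and single zeta values of weight three can be
written as $\zeta^\star(2,1)=2\zeta(3)$. Zlobin \cite{Zlobin} extended it to any
number of 2's followed by a 1. Ohno and Zudilin \cite{OZ} then conjectured a
formula for every convergent string of 2's and 1's ending in 1. Their conjecture,
the Two-one formula, is the main theorem of Zhao's paper \cite{Zhao}. Our purpose
is to show that it follows from a change of variables in a multiple integral.

We first fix the notation. Put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For a
string $\bfs=(s_1,\dots,s_\ell)$ of nonzero integers, of length
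$\ell(\bfs)=\ell$, the \emph{multiple harmonic sums} (MHS) are
\[
H_n(\bfs)=\sum_{n\ge k_1>\dots>k_\ell\ge1}\ \prod_{j=1}^\ell
\frac{\sgn(s_j)^{k_j}}{k_j^{|s_j|}},\qquad
H^\star_n(\bfs)=\sum_{n\ge k_1\ge\dots\ge k_\ell\ge1}\ \prod_{j=1}^\ell
\frac{\sgn(s_j)^{k_j}}{k_j^{|s_j|}}.
\]
If $|s_1|\ge2$, the corresponding infinite series converge absolutely and are
denoted by $\zeta(\bfs)$ and $\zeta^\star(\bfs)$. For positive entries,
$\zeta^\star(\bfs)$ is a \emph{multiple zeta star value} (MZSV). An entry $-m$ is
written $\ol m$, and $\{\cdots\}^a$ stands for $a$ copies of the enclosed string.
Let $p\oplus q=\sgn(pq)(|p|+|q|)$, which is $p+q$ when $p,q>0$. We write
$\Pi(q_1,\dots,q_r)$ for the set of $2^{r-1}$ strings obtained from
$(q_1,\dots,q_r)$ by changing any subset of the commas to $\oplus$.

\begin{thm}[Two-one formula]\label{thm:21}
Let $r,a_1\in\N$ and $a_2,\dots,a_r\in\N_0$. Then
\[
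\zeta^\star(\{2\}^{a_1},1,\dots,\{2\}^{a_r},1)
=\sum_{\bfp\in\Pi(2a_1+1,\dots,2a_r+1)}2^{\ell(\bfp)}\zeta(\bfp).
\]
\end{thm}

The earlier proofs known to us are of two kinds. Those of the first kind replace
the theorem by a stronger, finite identity, in which the right-hand side is
weighted by $\binom nk/\binom{n+k}k$. Zhao \cite{Zhao} found this identity by
experiment, proved it by induction using binomial sums from \cite{HHT}, and
removed the weight with an estimate from \cite{LZ}. The $q$-analogue \cite{HHq}
and the generating function approach \cite{HHgen} also pass through finite
identities. Seki \cite[\S9]{Seki} reports an unpublished proof of Zhao's finite
identity by connected sums, due to Yamamoto.

The second kind is due to Hirose and Sato \cite{HS}. They write the right-hand
side as an iterated integral of forms $dt/\sqrt{(t-x)(t-y)}$ and place both sides
in a family of iterated beta integrals, with variable singularities and
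exponents. They derive a total differential equation for the family and deduce
that it is invariant under translation of the exponents. The Two-one formula is a
limiting case of this invariance.

We take these square-root forms from \cite[\S1.2]{HS}, and we use a known integral
over the unit cube for the left-hand side. The step that we have not found in the
literature is the substitution \eqref{equ:sub}, which carries one integral
directly into the other. It replaces both the finite identity and the theory of
iterated beta integrals. All terms in the proof of Theorem~\ref{thm:21} are
nonnegative, so no estimates are needed either.

Sections~\ref{sec:lemmas} and \ref{sec:21} contain the whole proof of
Theorem~\ref{thm:21}, including the known ingredients. In \S\ref{sec:general} we
show that the same two lemmas give Zhao's formulas for arbitrary strings, for MZSV
as well as for MHS.

\section{Two integral lemmas}\label{sec:lemmas}

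Fix $\bfs=(s_1,\dots,s_\ell)\in\N^\ell$ and let $w=s_1+\dots+s_\ell$. Encode
$\bfs$ by the binary word
\[
(e_1,\dots,e_w)=(\{1\}^{s_1-1},0,\ \dots,\ \{1\}^{s_\ell-1},0),
\qquad\text{and put } e_0=0.
\]
For $y=(y_1,\dots,y_w)\in(0,1)^w$ define
\begin{equation}\label{equ:u}
u_{w+1}=1,\qquad u_i-e_i=y_i(u_{i+1}-e_i)\quad(1\le i\le w).
\end{equation}
Then $u_w=y_w$, and $u_i$ lies strictly between $e_i$ and $u_{i+1}$. Hence
$0<u_i<1$ for $i\le w$.

The first lemma is known. Cube integrals of this type go back to Vasilyev and
Zlobin; see \cite{Li}, and \cite{Yamamoto} for a version in other coordinates.

\begin{lem}\label{lem:cube}
For every $n\in\N$ we have
\begin{equation}\label{equ:moment}
\int_{(0,1)^w}(1-u_1)^{n-1}\,dy
=\sum_{n=n_1\ge\dots\ge n_\ell\ge1}\frac1{n_1^{s_1}\cdots n_\ell^{s_\ell}}.
\end{equation}
In particular, $\zeta^\star(\bfs)=\int_{(0,1)^w}dy/u_1$ when $s_1\ge2$.
\end{lem}

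\begin{proof}
By \eqref{equ:u}, $1-u_i$ equals $y_i(1-u_{i+1})$ if $e_i=1$, and $1-y_iu_{i+1}$
if $e_i=0$. Since $u_{i+1}$ depends only on $y_{i+1},\dots,y_w$,
\[
\int_0^1(1-u_i)^{n-1}\,dy_i=\frac1n\times
\begin{cases}
(1-u_{i+1})^{n-1},& e_i=1,\\[2pt]
\sum_{m=1}^n(1-u_{i+1})^{m-1},& e_i=0.
\end{cases}
\]
Integrate over $y_1,\dots,y_w$ in this order. The substring $(\{1\}^{s_j-1},0)$
produces the factor $n_j^{-s_j}$ and a sum over $n_{j+1}\le n_j$. The last such
sum equals $1$ because $u_{w+1}=1$. This proves \eqref{equ:moment}, and summing
over $n$ gives the second assertion.
\end{proof}

For $1\le i\le w$ and $\theta>0$ set
\[
f_i(\theta)=
\begin{cases}
1,& e_{i-1}\ne e_i,\\
\coth\theta,& e_{i-1}=e_i=0,\\
\tanh\theta,& e_{i-1}=e_i=1.
\end{cases}
\]
The second lemma is the key step. Theorem~\ref{thm:21} needs only the case
$\alpha=\tau=0$, in which the left-hand side is $\int dy/u_1$.

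\begin{lem}\label{lem:sub}
Let $\alpha\ge0$ and $\tau=\sinh^2\alpha$. Then, as an equality in $[0,\infty]$,
\begin{equation}\label{equ:key}
\int_{(0,1)^w}\Big(1-\sqrt{\frac{\tau}{\tau+u_1}}\,\Big)\frac{dy}{u_1}
=\int_{\alpha<\theta_1<\dots<\theta_w}(1-\tanh\theta_w)
\prod_{i=1}^w 2f_i(\theta_i)\,d\theta_i .
\end{equation}
\end{lem}

\begin{proof}
Differentiating $\sqrt{t/(t+u)}$ shows that, for $c\ge0$ and $u>0$,
\begin{equation}\label{equ:elem}
\int_c^\infty\frac{dt}{2\sqrt t\,(t+u)^{3/2}}
=\frac1u\Big(1-\sqrt{\frac c{c+u}}\,\Big).
\end{equation}
So the left-hand side of \eqref{equ:key} is
\begin{equation}\label{equ:start}
\int_\tau^\infty\frac{dt_1}{2\sqrt{t_1}}\int_{(0,1)^w}\frac{dy}{(t_1+u_1)^{3/2}}.
\end{equation}
For fixed $t_1>0$, replace $y_1,\dots,y_w$ by the variables $t_2,\dots,t_{w+1}$
defined by
\begin{equation}\label{equ:sub}
t_i+e_i=y_i(t_{i+1}+e_i)\qquad(1\le i\le w).
\end{equation}
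Given $t_i$, the variable $t_{i+1}$ runs once through $(t_i,\infty)$ as $y_i$ runs
through $(0,1)$. Thus the cube is mapped bijectively onto the region
$t_1<t_2<\dots<t_{w+1}$. The Jacobian matrix is triangular, with
$|\partial y_i/\partial t_{i+1}|=y_i/(t_{i+1}+e_i)$.

Adding \eqref{equ:u} and \eqref{equ:sub} gives $t_i+u_i=y_i(t_{i+1}+u_{i+1})$.
Therefore the denominator in \eqref{equ:start} factors:
\[
t_1+u_1=y_1\cdots y_w\,(t_{w+1}+1).
\]
Together with the Jacobian, each $y_i$ now contributes
\[
y_i^{-3/2}\cdot\frac{y_i}{t_{i+1}+e_i}=\frac1{\sqrt{(t_i+e_i)(t_{i+1}+e_i)}}.
\]
Collect the factors that contain the same $t_i$. As $e_0=e_w=0$, the integral
\eqref{equ:start} becomes
\[
\int_{\tau<t_1<\dots<t_{w+1}}
\Bigg(\prod_{i=1}^w\frac{dt_i}{\sqrt{(t_i+e_{i-1})(t_i+e_i)}}\Bigg)
\frac{dt_{w+1}}{2\sqrt{t_{w+1}}\,(t_{w+1}+1)^{3/2}}.
\]
Put $t_i=\sinh^2\theta_i$ for $i\le w$. The $i$th factor of the product is then
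$2f_i(\theta_i)\,d\theta_i$, and the integral over $t_{w+1}$ is $1-\tanh\theta_w$
by \eqref{equ:elem}.
\end{proof}

\section{Proof of Theorem~\ref{thm:21}, the Two-one formula}\label{sec:21}

For $\bfs=(\{2\}^{a_1},1,\dots,\{2\}^{a_r},1)$ we have
\begin{align*}
(e_1,\dots,e_w)&=(\{1,0\}^{a_1},0,\ \dots,\ \{1,0\}^{a_r},0),\\
(f_1,\dots,f_w)&=(\{1\}^{2a_1},\coth,\ \dots,\ \{1\}^{2a_r},\coth).
\end{align*}
By Lemmas~\ref{lem:cube} and \ref{lem:sub}, $\zeta^\star(\bfs)$ is the right-hand
side of \eqref{equ:key} with $\alpha=0$. We integrate over
$\theta_w,\dots,\theta_1$ in this order. With $z=e^{-2\theta}$ we have
$\coth\theta=(1+z)/(1-z)$, and hence
\begin{gather*}
(1-\tanh\theta)\coth\theta=2\sum_{k\ge1}z^k,\qquad
z^k\coth\theta=z^k+2\sum_{k'>k}z^{k'},\\
\int_\theta^\infty e^{-2k\theta'}\,2\,d\theta'=\frac{z^k}k .
\end{gather*}
So we start from $2\sum_{k_r\ge1}z^{k_r}$, and $2a_r+1$ integrations divide its
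terms by $k_r^{2a_r+1}$. The next factor $\coth$ introduces an index
$k_{r-1}\ge k_r$, with weight $1$ if $k_{r-1}=k_r$ and weight $2$ otherwise. The
next $2a_{r-1}+1$ integrations divide by $k_{r-1}^{2a_{r-1}+1}$, and so on. At the
end $z=1$, and we obtain
\[
\zeta^\star(\bfs)=\sum_{k_1\ge\dots\ge k_r\ge1}
\frac{2^{\#\{k_1,\dots,k_r\}}}{k_1^{2a_1+1}\cdots k_r^{2a_r+1}},
\]
where $\#$ counts distinct values. Split this sum according to which of the
inequalities $k_j\ge k_{j+1}$ are equalities. The pieces are exactly the terms
$2^{\ell(\bfp)}\zeta(\bfp)$ with $\bfp\in\Pi(2a_1+1,\dots,2a_r+1)$.
\hfill$\square$

\begin{rem}
For $\bfs=(2,1)$ the proof reads
\[
\zeta^\star(2,1)=\int_{(0,1)^3}\frac{dy_1\,dy_2\,dy_3}{1-y_1+y_1y_2y_3}
=8\int_{0<\theta_1<\theta_2<\theta_3}(\coth\theta_3-1)\,d\theta=2\zeta(3).
\]
\end{rem}

\section{MHS and MZSV identities: arbitrary strings}\label{sec:general}

Let $\bfs\in\N^\ell$ be arbitrary again. Cut the word $e_0e_1\cdots e_{w-1}$
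between every two equal neighbors, and let $b_1,\dots,b_r$ be the lengths of the
resulting alternating blocks. Write $\bfb(\bfs)$ for the string $(b_1,\dots,b_r)$
with a bar on each even entry. Put $\delta(\bfs)=1$ if $s_\ell=1$, and
$\delta(\bfs)=-1$ otherwise. Following \cite{Zhao}, set
\[
\calH_n(p_1,\dots,p_m)=\sum_{n\ge k_1>\dots>k_m\ge1}
\frac{\binom n{k_1}}{\binom{n+k_1}{k_1}}
\prod_{j=1}^m\frac{\sgn(p_j)^{k_j}}{k_j^{|p_j|}}.
\]
The next result is Theorem~1.4 of the published version of \cite{Zhao}, together
with its limit. The description of the index by blocks is due to Charlton
\cite{Charlton}.

\begin{thm}\label{thm:general}
Let $\ell\in\N$ and $\bfs\in\N^\ell$.
\begin{enumerate}
\item[\upshape (i)] If $s_1\ge2$, then
$\displaystyle\zeta^\star(\bfs)
=\delta(\bfs)\sum_{\bfp\in\Pi(\bfb(\bfs))}2^{\ell(\bfp)}\zeta(\bfp)$.
\item[\upshape (ii)] For all $n\in\N$,
$\displaystyle H_n^\star(\bfs)
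=\delta(\bfs)\sum_{\bfp\in\Pi(\bfb(\bfs))}2^{\ell(\bfp)}\calH_n(\bfp)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I(\alpha)$ be the common value in \eqref{equ:key}. We expand it as in
\S\ref{sec:21}, now keeping track of signs. Put $\sigma_j=1$ if the $j$th block
ends in $0$, and $\sigma_j=-1$ if it ends in $1$. Then $\sigma_r=\delta(\bfs)$.
The first block begins with $0$, and every other block begins with the last letter
of its predecessor. So, with $\sigma_0=1$, we have
$\sigma_{j-1}\sigma_j=(-1)^{b_j-1}$.

Write $z=e^{-2\theta}$. For $i<w$ we have $f_i=1$ unless $i=b_1+\dots+b_j$ for
some $j<r$. In that case $f_i=(1+\sigma_jz)/(1-\sigma_jz)$, so that
\[
z^kf_i(\theta)=z^k+2\sum_{k'>k}\sigma_j^{k'-k}z^{k'}.
\]
For $i=w$, since $e_w=0$,
\[
(1-\tanh\theta)f_w(\theta)=\frac{2z}{1-\sigma_rz}
=2\sigma_r\sum_{k\ge1}\sigma_r^kz^k .
\]
With $k_{r+1}=0$ we have
$\prod_j\sigma_j^{k_j-k_{j+1}}=\prod_j(\sigma_{j-1}\sigma_j)^{k_j}$. Termwise
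integration therefore gives
\begin{equation}\label{equ:I}
I(\alpha)=\delta(\bfs)\sum_{k_1\ge\dots\ge k_r\ge1}
2^{\#\{k_1,\dots,k_r\}}\,e^{-2k_1\alpha}
\prod_{j=1}^r\frac{(-1)^{(b_j-1)k_j}}{k_j^{b_j}}.
\end{equation}
Fubini's theorem justifies this whenever the last series converges absolutely,
which it does if $\alpha>0$ or $b_1\ge2$.

\medskip
\underline{(i)}. If $s_1\ge2$, then $b_1\ge2$, and $I(0)=\zeta^\star(\bfs)$ by
Lemma~\ref{lem:cube}. It remains to split \eqref{equ:I} according to the
equalities among the $k_j$.

\medskip
\underline{(ii)}. Let $\alpha>0$, and now put $z=e^{-2\alpha}$ and
$x=z/(1+z)^2=1/(4\tau+4)$. Then $x$ ranges over $(0,1/4)$, and
\[
\coth\alpha\,\Big(1-\sqrt{\frac\tau{\tau+u_1}}\,\Big)
=\frac1{\sqrt{1-4x}}-\frac1{\sqrt{1-4x(1-u_1)}}.
\]
Expand the right-hand side in powers of $x$, divide by $u_1$ and integrate over
the cube. Since \eqref{equ:moment} gives
$\int(1-(1-u_1)^n)\,dy/u_1=H_n^\star(\bfs)$, we find
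\begin{equation}\label{equ:gf}
I(\alpha)\coth\alpha=\sum_{n\ge1}\binom{2n}nH_n^\star(\bfs)\,x^n.
\end{equation}
On the other hand, for $|\xi|=1$,
\[
\sum_{n\ge0}x^n\frac{(1+\xi)^{2n}}{\xi^n}
=\frac{(1+z)^2}{(1-z\xi)(1-z/\xi)}
=\coth\alpha\sum_{k=-\infty}^\infty z^{|k|}\xi^k .
\]
The coefficient of $\xi^k$ yields the classical expansion
$z^k\coth\alpha=\sum_{n\ge k}\binom{2n}{n+k}x^n$ for $k\ge0$. Multiply
\eqref{equ:I} by $\coth\alpha$ and insert this expansion with $k=k_1$. The
resulting series converges absolutely, so we may compare its coefficient of $x^n$
with that in \eqref{equ:gf}. As
$\binom{2n}{n+k}/\binom{2n}n=\binom nk/\binom{n+k}k$, splitting the sum as in (i)
gives (ii).
\end{proof}

For example, let $\bfs=(\{2\}^{a_1},1,\dots,\{2\}^{a_r},1,\{2\}^t)$ with
$a_1,t\ge1$. The blocks are $0(10)^{a_1},\dots,0(10)^{a_r},(01)^t$, and we get
Zhao's companion to the Two-one formula:
\[
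\zeta^\star(\bfs)=-\sum_{\bfp\in\Pi(2a_1+1,\dots,2a_r+1,\ol{2t})}
2^{\ell(\bfp)}\zeta(\bfp).
\]
For $\bfs=(\{2\}^b,c,\{2\}^a,1)$ with $c\ge3$, the blocks are $(01)^{b+1}$, then
$c-3$ single letters $1$, and then $(10)^{a+1}$. Hence
$\bfb(\bfs)=(\ol{2b+2},\{1\}^{c-3},\ol{2a+2})$. The case $c=3$ is
\[
\zeta^\star(\{2\}^b,3,\{2\}^a,1)=2\zeta(2a+2b+4)+4\zeta(\ol{2b+2},\ol{2a+2}).
\]
The other MZSV families in \cite{Zhao} are read off in the same way.

\section{Concluding Remarks}

The proof accounts for the shape of the Two-one formula. After the substitution,
each letter $e_i$ supplies one square root to $t_i$ and one to $t_{i+1}$. Along a
string of 2's the letters alternate and the square roots combine to $2\,d\theta$,
so the whole string only raises one exponent. An entry 1 creates two adjacent
zeros and so a factor $\coth\theta=1+2z+2z^2+\cdots$, whose coefficients give the
weights $2^{\ell(\bfp)}$.

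In the variables $\theta_i$, the substitution \eqref{equ:sub} says that
$\sqrt{y_i}$ is $\sinh\theta_i/\sinh\theta_{i+1}$ or
$\cosh\theta_i/\cosh\theta_{i+1}$, according as $e_i$ is $0$ or $1$. In this form
it resembles the substitution $x_i=\sin\theta_i/\cos\theta_{i+1}$ used by Beukers,
Calabi and Kolk \cite{BCK} to evaluate $\zeta(2n)$.

Our argument does not give the $q$-analogues of \cite{HHq}. It would be
interesting to know whether \eqref{equ:sub} has a counterpart for Jackson
integrals.

\end{document}
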